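# Completing the picture of quantum Bayesian inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a completeness theorem for the graphical calculus of quantum Bayesian inference of Coecke and Spekkens. Take the square roots to be self-adjoint and add one equation on the Frobenius structure. The calculus then derives every equation between its diagrams that holds for all density operators. This covers any number of systems, states of any rank, and arbitrary complex powers of the marginals. Diagrams have unique normal forms, and an underivable equation fails in local dimension linear in its size. For implications the answer is different: no set of valid equations yields the symmetry of quantum conditional independence. We give two further axioms which do, and show that neither can be omitted. Finally, we exhibit an infinite hierarchy of notions of conditional independence, each of which obeys the semi-graphoid axioms with no assumption of commutativity or positivity.

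## 1 Introduction

In this paper we determine which equations of quantum Bayesian inference can be proved with diagrams. In the theory of Leifer, Poulin and Spekkens [2, 3, 4], one starts from a joint density operator $\rho$ with marginals $\rho_S$ and conditions by setting
$$\rho_{A|C}=\rho_C^{-1/2}\rho_{AC}\,\rho_C^{-1/2}.$$
Conditional states, Bayesian inverses and pooling formulas are all assembled from powers of marginals by products and partial traces.

Coecke and Spekkens [1] abstracted these operations into the *Q$_{1/2}$-calculus*, in which the operator product is a noncommutative Frobenius multiplication. They asked whether this calculus proves everything that holds for conditional density operators [1, §§5.2, 7]. They also asked which graphical assumptions relate their notions of conditional independence and give the semi-graphoid axioms [1, §5].

We answer these questions as follows.

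- For equations, the calculus is complete once the square roots are self-adjoint and one further law is added (Theorem 3.3). This is our main result.
- For implications, the calculus remains incomplete whatever valid equations are added (Theorem 4.2).
- Two axioms of implicational form identify the principal notion of conditional independence in [1] with the top of an infinite hierarchy (Theorem 4.4). Every level of this hierarchy is a semi-graphoid, even without the two axioms (Theorem 4.8).

**Completeness of graphical languages.** The closest logical results are the following.

**Theorem 1.1** (Selinger [6], extending Hasegawa–Hofmann–Plotkin [5])**.** *Finite-dimensional Hilbert spaces are complete for dagger compact categories.*

**Theorem 1.2** (Kissinger [7])**.** *Complex matrices are complete for dagger hypergraph categories, in which each object carries a special commutative dagger Frobenius structure.*

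In both theorems the boxes of a diagram are independent variables. Our boxes are non-polynomial functions of overlapping marginals of a single positive operator, so they cannot be assigned values separately. Complete calculi for mixed states such as [8] do not apply either, since they compare explicitly given matrices. The closest algebraic result concerns positive integer powers.

**Theorem 1.3** (Vrana [9]; Collins–Gurau–Lionni [10, Theorem 4.5])**.** *The polynomial trace invariants of a multipartite operator, of bounded degree and indexed by non-isomorphic coloured graphs, are linearly independent in sufficiently large dimension.*

Theorem 3.7 extends this to inverses, roots, complex powers and support projections of the marginals. The idea of building a model out of the diagram itself comes from [5, 6]. The new step is to do so with one density operator while controlling the spectral decompositions of all its marginals.

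**Conditional independence.** Diagrammatic proofs of the semi-graphoid axioms are known when copying is commutative [11, 12, 13]. Noncommutative categorical frameworks for probability are developed in [14, 15]. For density operators, Leifer and Poulin [3] derived the semi-graphoid axioms from strong subadditivity, and the intersection axiom at full rank was proved recently [16, 17]. Our proofs apply in categories that have no entropy, order or addition. For density operators, the lowest level of our hierarchy consists of the Belavkin–Staszewski Markov chains of [18], and the highest of the quantum Markov chains. An interpolation between these two classes by a continuous family of divergences is studied in [19].

**Structure of the paper.** Section 2 fixes notation for Frobenius structures. In Section 3 we define the calculus, reduce its diagrams to normal form, and prove completeness. Section 4 treats conditional independence, and Section 5 lists what remains open.

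## 2 Background: Frobenius structures and their points

We work in a dagger symmetric monoidal category with objects $X_1,\dots,X_n$, and call the index $i$ a *colour*. Each $X_i$ carries a dagger Frobenius structure with multiplication $m$, unit $u$, comultiplication $\delta=m^\dagger$ and counit $\epsilon=u^\dagger$. As in [1], the induced compact structure is commutative: $\epsilon\circ m\circ\sigma=\epsilon\circ m$, where $\sigma$ is the swap.

We write diagrams as formulas, with juxtaposition for $m$ and with $f\otimes f'$ for the two legs of the cup $\delta\circ u$. For arbitrary wires $x,y$ we then have
$$\epsilon(xy)=\epsilon(yx),\qquad f\otimes f'=f'\otimes f,\qquad \delta(y)=yf\otimes f',\qquad \epsilon(xf)\,\epsilon(f'y)=\epsilon(xy).\tag{1}$$

For $S\subseteq[n]=\{1,\dots,n\}$, give $X_S=\bigotimes_{i\in S}X_i$ the product Frobenius structure. A *point on $S$* is a morphism $\mathrm I\to X_S$. We regard it as a point on any larger set by tensoring with units. We write $\epsilon_U$ for the counit applied to the colours in $U$. If $x,z$ are points on sets disjoint from $U$, then
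$$\epsilon_U(xyz)=x\,\epsilon_U(y)\,z.\tag{2}$$

Bending $x^\dagger$ with a cup gives a point $x^*$. The Frobenius laws give
$$x^{**}=x,\qquad (xy)^*=y^*x^*,\qquad \epsilon_U(x^*)=\epsilon_U(x)^*,\qquad x^\dagger\circ y=\epsilon(x^*y).$$

## 3 A complete Bayesian graphical calculus

### 3.1 Definition

Fix an additive subgroup $G\subseteq\mathbb C$ that contains $\frac12$ and is closed under conjugation.

**Definition 3.1.** A *Q$_G$-calculus* consists of the data of Section 2 and points $\rho_S^\alpha$ on $S$, for $S\subseteq[n]$ and $\alpha\in G$, such that:

- **Q1.** $\rho_S^\alpha\rho_S^\beta=\rho_S^{\alpha+\beta}$ and $(\rho_S^\alpha)^*=\rho_S^{\bar\alpha}$.
- **Q2.** $\epsilon_i(\rho_S^1)=\rho^1_{S\setminus\{i\}}$ for $i\in S$, and $\rho_\emptyset^\alpha=1_{\mathrm I}$.
- **Q3.** $\rho_S^0\rho_T^\alpha=\rho_T^\alpha=\rho_T^\alpha\rho_S^0$ for $S\subseteq T$.

We write $\rho_S$ for $\rho_S^1$. The calculus has *full support* if every $\rho_S^0$ is the unit. It obeys the *factor law* if on every $X_i$
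$$m\circ\sigma\circ\delta=u\circ\epsilon.\tag{3}$$

For $G=\frac12\mathbb Z$, axioms Q1–Q3 describe the Q$_{1/2}$-calculus of [1] with self-adjoint square roots. Axiom Q3 makes the treatment of supports explicit and is vacuous under full support.

**Example 3.2.** Let $X_i$ be the algebra of operators on $H_i=\mathbb C^{d_i}$, with the trace as counit. Let $\rho$ be a density operator on $H=\bigotimes_iH_i$, and define the powers of its marginals with the convention $0^\alpha=0$. In particular $\rho_S^0$ is the support projection. Then Q1–Q3 hold, with full support if $\rho$ has full rank. The factor law holds because $\delta(|j\rangle\langle k|)=\sum_l|j\rangle\langle l|\otimes|l\rangle\langle k|$.

The factor law holds by yanking in all the categories $\mathrm D(\mathbf C)$ of [1, §6]. It does not follow from the other axioms, since for a classical bit its left side is the identity.

A *diagram* is a term built from identities, swaps, the Frobenius structures and the *boxes* $\rho_S^\alpha$ by composition, tensor and dagger. Its *size* is the number of boxes plus the number of input and output wires.

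**Theorem 3.3 (completeness).** *For two diagrams of the same type and of size at most $M$, the following are equivalent.*

(a) *Their equality follows from the axioms of a Q$_G$-calculus and the factor law.*

(b) *They are equal for every density operator, in all finite dimensions.*

(c) *They are equal for every density operator with all $d_i\in\{2M+1,2M+2\}$.*

*The equivalence also holds if we add full support to* (a) *and restrict* (b) *and* (c) *to full rank.*

We prove both versions together, by means of a normal form and an independence theorem.

### 3.2 Normal forms

Turning outputs into inputs with caps is reversible, so we consider diagrams without outputs. We call the inputs *ports*. They form a set $P$, and a port $p$ of colour $i$ has $S_p=\{i\}$.

**Definition 3.4.** A *network* on $P$ consists of:

- a finite set $V$ of boxes, each with a nonempty set $S_v\subseteq[n]$ and an exponent $\alpha_v\in G$;
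- for each colour $i$, a permutation $\pi_i$ of $V_i=\{v\in V\cup P: i\in S_v\}$.

It denotes the diagram in which box $v$ is $\rho_{S_v}^{\alpha_v}$, and the $i$-wires along each cycle of $\pi_i$ are multiplied in order and fed to a counit. Its *weight* is $\sum_{v\in V}|S_v|$. Isomorphisms of networks preserve all these data and fix the ports.

In Example 3.2, with $x_v$ the operator at a box or port $v$, the value of a network is
$$\sum_{(j_{i,v})}\ \prod_{v\in V\cup P}\big\langle (j_{i,v})_{i\in S_v}\big|\,x_v\,\big|(j_{i,\pi_iv})_{i\in S_v}\big\rangle .\tag{4}$$
The scalar $\epsilon\circ u$ on $X_i$ is called a *circle*. Its value is $d_i$.

The set of *loops* of a box $v$ is $L_v=\{i\in S_v:\pi_iv=v\}$. We say that $v$ *leans on* a box $w\ne v$ if $\pi_iv=w$ for all $i\in S_v$, or if $\pi_i^{-1}v=w$ for all $i\in S_v$. This forces $S_v\subseteq S_w$.

**Definition 3.5.** A network is *reduced* if:

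- **R1.** No box $v$ leans on a box $w$ with $S_w=S_v$.
- **R2.** $\alpha_v\neq1$ whenever $v$ has a loop.
- **R3.** $\alpha_v\ne0$ whenever $v$ leans on a box. In the full-support version, $\alpha_v\neq0$ for every box.

An exponent is *admissible at $v$* if R2 and R3 permit it there.

**Lemma 3.6.** *Every diagram without outputs is derivably equal to a product of circles and a reduced network of no greater size.*

*Proof:* Push daggers down to the generators, and use Q1 to replace $(\rho_S^\alpha)^\dagger$ by $\epsilon_S(\rho_S^{\bar\alpha}\,\cdot\,)$. Replace each comultiplication by a cup and a multiplication, using (1). Apart from boxes and cups, only multiplications, units, counits and swaps remain. By associativity, the diagram is a product of cyclic words $\epsilon(x_1\cdots x_k)$ whose letters are ports, legs of boxes and legs of cups.

A cup with its legs in different words is removed by the last equation of (1). A cup with both legs in one word is removed by
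$$\epsilon(xfyf')=\epsilon(x)\,\epsilon(y),$$
which follows from (1) and (3). When no cups remain, the empty words are circles and the others are the cycles of a network.

If R1 fails, merge the two boxes by Q1. If R2 fails, remove the looped colour by Q2, and delete the box if no colour remains. If R3 fails, delete the box by Q3 or by full support; in the latter case each of its loops leaves a circle. Every step lowers the weight, so the process stops. $\square$

For example, take the trace of the Petz map applied to a port $x$:
$$\epsilon_{BC}\big(\rho_{BC}^{1/2}\rho_C^{-1/2}x\,\rho_C^{-1/2}\rho_{BC}^{1/2}\big).$$
Merging the outer boxes gives $\rho_{BC}$ with loops on $B$, which becomes $\rho_C$. Two more merges give the reduced network $\epsilon_C(\rho_C^0x)$.

### 3.3 A density operator for each network

**Theorem 3.7.** *Let all $d_i\ge2M+1$. Pairwise non-isomorphic reduced networks on $P$ of size at most $M$ are linearly independent, as functions of the density operator and the operators at the ports. In the full-support version, this holds with density operators of full rank.*

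*Proof:* Suppose that $\sum_N\mu_NN=0$ is a nontrivial finite relation. Choose $N_0$ of greatest weight among the networks with $\mu_N\neq0$, and let $V,S_v,\pi_i,L_v$ refer to $N_0$. We construct states with one phase for each box of $N_0$, and then average over the phases.

**Step 1: operators for the boxes.** Choose an orthonormal basis of each $H_i$ that contains vectors $|v,0\rangle,|v,1\rangle$ for all $v\in V\cup P$, and one more vector $|\star\rangle$. We call $v$ the *label* of $|v,0\rangle$ and $|v,1\rangle$. "Diagonal" refers to the product basis.

Let $v$ be a box and $z\in\{0,1\}^{L_v}$. Put $z_i=0$ for $i\in S_v\setminus L_v$, write $|z|=\sum_iz_i$, and set
$$|r_{v,z}\rangle=\bigotimes_{i\in S_v}|v,z_i\rangle,\qquad |c_{v,z}\rangle=\bigotimes_{i\in S_v}|\pi_iv,z_i\rangle .$$
These vectors coincide exactly when $L_v=S_v$. Define
$$t_{v,z}=\begin{cases}\omega_v|r_{v,z}\rangle\langle c_{v,z}|+\bar\omega_v|c_{v,z}\rangle\langle r_{v,z}|, & |\omega_v|=1,\quad\text{if }L_v\ne S_v,\\ \omega_v|r_{v,z}\rangle\langle r_{v,z}|, & \omega_v=\pm1,\quad\text{if }L_v=S_v.\end{cases}$$
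Then $e_{v,z}=t_{v,z}^2$ is a diagonal projection that does not depend on $\omega_v$. Put $t_v=\sum_z(-1)^{|z|}t_{v,z}$. We have
$$\operatorname{tr}_i\,t_v=0\qquad\text{for every }i\in S_v.\tag{5}$$
For $i\notin L_v$ this holds because $\pi_iv\neq v$. For $i\in L_v$, the terms that differ only in $z_i$ cancel.

For $U$ disjoint from $S_v$, let $\phi_v^U=\bigotimes_{i\in U}|v,0\rangle\langle v,0|$. The *vectors of $v$* are the product basis vectors of $H$ in the range of $t_v\otimes\phi_v^{[n]\setminus S_v}$.

**Step 2: overlaps.** Let $v\ne w$ be boxes and let $S\supseteq S_v$. We claim:

> If a vector of $v$ and a vector of $w$ agree in all colours of $S$, then $S=S_v\subsetneq S_w$ and $v$ leans on $w$.

In a colour $i\notin S_v$, the vectors of $v$ have the label $v\notin V_i$. The vectors of $w$ have the label $w$ or a label in $V_i$, so they disagree there. Hence $S=S_v$. The same argument with the boxes exchanged gives $S\subseteq S_w$.

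On $S$, the labels of a vector of $v$ are $(v)_i$ or $(\pi_iv)_i$, and those of a vector of $w$ are $(w)_i$ or $(\pi_iw)_i$. The $\pi_i$ are injective, so agreement requires $\pi_iv=w$ for all $i\in S_v$, or $\pi_iw=v$ for all $i\in S_v$. Thus $v$ leans on $w$, and R1 makes the inclusion strict.

**Step 3: the states.** Fix $0<h<1/((4M+1)\dim H)$. For each box, with $s=|S_v|$, take independent parameters
$$\gamma_v\in(h^s,2h^s),\qquad a_{v,z}\in(3h^s,4h^s).$$
There is one exception: if the exponent $0$ is admissible at $v$, we set $a_{v,0}=\gamma_v$. Here $z=0$ is the zero string, which is empty when $v$ has no loop.

Let $\eta=h^{n+1}$ in the full-support version and $\eta=0$ otherwise. Our state is
$$\rho=\sum_{v\in V}(D_v+\gamma_vt_v)\otimes\phi_v^{[n]\setminus S_v}+\eta\,1+\kappa\,|\star\cdots\star\rangle\langle\star\cdots\star|,$$
where $D_v$ is a diagonal operator supported on the range of $t_v$. The $D_v$ and $\kappa$ will be independent of the phases. By (5),
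$$\rho_S=\Delta_S+\sum_{v:\,S_v\subseteq S}\gamma_v\,t_v\otimes\phi_v^{S\setminus S_v},\tag{6}$$
with $\Delta_S$ diagonal and independent of the phases.

We choose the $D_v$, in order of decreasing $|S_v|$, so that $\Delta_{S_v}$ equals $a_{v,z}$ on the range of $e_{v,z}$. By Step 2, the only other contributions to these entries come from $\eta1$ and from the $D_w$ for which $v$ leans on $w$. Those $D_w$ have $|S_w|>s$ and have already been chosen. Inductively, their entries lie in $[0,4h^{s+1}]$. So the other contributions to each entry are nonnegative and total less than $h^s$.

It follows that the entries of $D_v$ on the range of $t_v$ lie in $[\gamma_v,4h^s]$. This includes the exceptional case, because there $v$ leans on no box and $\eta=0$, so the other contributions vanish. Hence $D_v+\gamma_vt_v\ge0$. The terms of $\rho$ before the last have total trace less than $1$, and we choose $\kappa>0$ to normalize. Then $\rho$ is a density operator, of full rank if $\eta>0$.

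**Step 4: powers of the marginals.** By Step 2, the summands in (6) are supported on disjoint sets of basis vectors. So $\rho_S$ is block diagonal, with each phase confined to its own block. Therefore
$$\rho_S^\alpha=K_{S,\alpha}+\sum_{v:\,S_v\subseteq S}K_{S,\alpha,v}(\omega_v),\tag{7}$$
where the first term involves no phase and each other term involves only the phase shown.

For $S=S_v$, the block of $v$ is $\sum_z\big(a_{v,z}e_{v,z}+(-1)^{|z|}\gamma_vt_{v,z}\big)$. Since $t_{v,z}^2=e_{v,z}$, the coefficient of $t_{v,z}$ in its $\alpha$-th power is
$$g_{v,z}(\alpha)=\tfrac12(-1)^{|z|}\big[(a_{v,z}+\gamma_v)^\alpha-(a_{v,z}-\gamma_v)^\alpha\big].$$
Let $\mathbb E$ denote the average over independent uniform phases. Then
$$\mathbb E\big[\bar\omega_vK_{S_v,\alpha,v}\big]=\sum_zg_{v,z}(\alpha)\,|r_{v,z}\rangle\langle c_{v,z}|.\tag{8}$$
Put $g_v(\alpha)=\sum_zg_{v,z}(\alpha)$.

**Step 5: averaging.** At each port $p$ of colour $i$, insert $|p,0\rangle\langle\pi_ip,0|$. For a network $N$ with $\mu_N\neq0$, we compute $\mathbb E\big[N\prod_v\bar\omega_v\big]$.

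Expand every box of $N$ by (7). In each resulting term, a box $w$ of $N$ selects either no phase or the phase of one box $\varphi(w)\in V$, with $S_{\varphi(w)}\subseteq S_w$. The term averages to zero unless every $v\in V$ is selected. The weight of $N$ is at most that of $N_0$, and all sets of colours are nonempty. So in a surviving term, $\varphi$ is a bijection from all the boxes of $N$ to $V$, and $S_{\varphi(w)}=S_w$.

The average of such a term is obtained by placing (8) at each box. Extend $\varphi$ by the identity on ports. By (4), the result vanishes unless $\varphi$ carries the permutations of $N$ to those of $N_0$. If it does, we call $\varphi$ a *matching*, and the contraction of the basis vectors equals $1$ for every choice of the strings $z$. Our relation thus gives
$$\sum_N\mu_N\sum_{\text{matchings }\varphi}\ \prod_{v\in V}g_v\big(\alpha_{\varphi^{-1}(v)}\big)=0\tag{9}$$
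for all values of the parameters. Matchings preserve loops and leaning. Since $N$ is reduced, each exponent $\alpha_{\varphi^{-1}(v)}$ is admissible at $v$.

**Step 6: separating the exponents.** Fix $v$. We show that the $g_v(\alpha)$, for admissible $\alpha$, are linearly independent functions of the parameters of $v$. Suppose that $\sum_\alpha\lambda_\alpha g_v(\alpha)=0$, and put $F(x)=\sum_\alpha\lambda_\alpha x^\alpha$ for $x>0$. The function $F$ is analytic, and distinct powers of $x$ are linearly independent. There are three cases.

- *No loop, and $0$ is admissible.* Then $F(2\gamma_v)=0$ on an interval, so all $\lambda_\alpha$ vanish.
- *No loop, and $0$ is not admissible.* Then $F(a+\gamma)=F(a-\gamma)$ on an open set of pairs $(a,\gamma)$. So $F$ is constant, and since it has no term $x^0$ it is zero.
- *A loop.* Differentiate with respect to $a_{v,z}$ for some $z\ne0$. This gives $F'(a+\gamma)=F'(a-\gamma)$ on an open set, so $F$ is affine. The exponent $1$ is not admissible, which leaves at most $\lambda_0$. If $0$ is admissible then $g_v(0)=\frac12$, so $\lambda_0=0$ too.

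Different boxes have independent parameters. Hence the products $\prod_vg_v(\beta_v)$, over admissible assignments $(\beta_v)$, are linearly independent. In (9), the assignment of $N_0$ arises exactly when $\varphi$ is an isomorphism from $N$ to $N_0$. Its coefficient is therefore $\mu_{N_0}|\operatorname{Aut}N_0|\neq0$, a contradiction. $\square$

*Proof of Theorem 3.3:* Example 3.2 gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is immediate. Assume (c). By Lemma 3.6, the diagrams reduce to networks $N,N'$ with $\ell_i,\ell_i'$ circles of colour $i$, and
$$\prod_id_i^{\ell_i}\cdot N=\prod_id_i^{\ell'_i}\cdot N'.$$
By Theorem 3.7, $N$ and $N'$ are isomorphic and the two coefficients are equal. Changing one $d_i$ from $2M+1$ to $2M+2$ gives $\ell_i=\ell_i'$. The diagrams thus have the same normal form, which proves (a). $\square$

**Corollary 3.8.** *Normal forms are unique up to isomorphism. For rational exponents, whether two diagrams are equal for all density operators is decidable in polynomial time.*

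*Proof:* Uniqueness follows from the preceding proof. The reduction in Lemma 3.6 takes polynomially many steps. An isomorphism between connected networks is determined by the image of one box or port, so connected components can be compared in polynomial time. $\square$

**Remark 3.9.** The dimension in Theorem 3.7 has the optimal order of growth. On $M$ ports of colour $1$, the alternating sum of the $M!$ networks without boxes vanishes whenever $d_1<M$.

## 4 Conditional independence

### 4.1 Definition

In this section we work in an arbitrary Q$_G$-calculus, without assuming the factor law. Let $A,B,C\subseteq[n]$ be disjoint, and denote unions by juxtaposition. Written for states, the notions of [1, §5.1] are

- **CI1$_L$:** $\ \rho_{ABC}=\rho_{BC}^{1/2}\,\rho_{A|C}\,\rho_{BC}^{1/2}$,
- **CI2$_L$:** $\ \rho_{AB|C}=\rho_{A|C}\,\rho_{B|C}$,

together with **CI1$_R$** and **CI2$_R$**, in which $A$ and $B$ are exchanged. Under full support, CI1$_L$ reads $\rho_{A|BC}=\rho_{A|C}$. For density operators, it holds exactly when the conditional mutual information $S(A{:}B|C)$ vanishes [20, 21].

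**Definition 4.1.** For $1\le k\le\infty$, we say that $I_k(A,B|C)$ holds if CI2$_L$ holds and $\rho_{B|C}$ commutes with $\rho_C^{\,j}\rho_{A|C}\rho_C^{-j}$ for all integers $j$ with $|j|<k$.

This relation is symmetric in $A$ and $B$. Indeed, the case $j=0$ gives CI2$_R$, and conjugation by $\rho_C^{-j}$ moves the powers from one conditional state to the other. Applying $*$ to CI2$_L$ gives CI2$_R$, so each of these is equivalent to $I_1$.

We shall use a second form of the definition. Fix $A$ and put
$$w_j^C=\rho_C^{\,j}\,\rho_{AC}\,\rho_C^{-j-1}.$$
For $C\subseteq D$ disjoint from $A$, write $C\preceq_kD$ if
$$\rho_{AD}=w_0^C\rho_D\qquad\text{and}\qquad\rho_D\,w_{j-1}^C=w_j^C\rho_D\quad\text{for }|j|<k.\tag{10}$$
Multiplying the equations of Definition 4.1 on both sides by $\rho_C^{1/2}$ gives (10) with $D=BC$. By Q3 this step is reversible. Hence $I_k(A,B|C)$ is equivalent to $C\preceq_kBC$.

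### 4.2 Results

For density operators, CI1$_L$ implies the other three notions [3]. Equational axioms cannot account for this.

**Theorem 4.2.** *There is a Q$_G$-calculus that satisfies every equation between diagrams valid for all full-rank density operators, in which* CI1$_L$ *holds while* CI1$_R$*,* CI2$_L$ *and* CI2$_R$ *fail.*

*Proof:* Let $A,B,C$ be qubits. In terms of Pauli matrices, put
$$a=\tfrac12\big(1+\tfrac12\sigma_A^z\sigma_C^z\big),\qquad\tau=\sigma_B^z\sigma_C^x,\qquad b(t)=\frac{1+t\tau}{2\sqrt{1+t^2}}.$$
For $|t|<1$, the operator $\rho(t)=b(t)\,a\,b(t)$ is a density operator of full rank, with $\rho_{BC}(t)^{1/2}=b(t)$.

We work in the category of matrices over the dual numbers $\mathbb C[\theta]/(\theta^2)$, with $\bar\theta=\theta$. Keep the Frobenius structures of Example 3.2, and interpret $\rho_S^\alpha$ as
$$\rho_S(0)^\alpha+\theta\,\frac{d}{dt}\Big|_{t=0}\rho_S(t)^\alpha .$$
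First-order expansion preserves composition, tensor and dagger. So every equation valid at full rank holds in this model, including the axioms of Definition 3.1.

The eigenvalues of $a$ are $\frac34$ and $\frac14$, and $\tau$ exchanges the eigenspaces. Hence $a\tau+\tau a=\tau$ and $a^{1/2}\tau a^{1/2}=\frac{\sqrt3}4\tau$. We obtain
$$\rho_{ABC}=\tfrac14(a+\theta\tau),\quad\rho_{AC}=\tfrac12a,\quad\rho_C=\tfrac12,\quad\rho_{A|C}=a,\quad\rho_{B|C}=\tfrac12+\theta\tau .$$
So CI1$_L$ holds by construction. The right side of CI1$_R$ is $\frac14\big(a+\frac{\sqrt3}2\theta\tau\big)$, which differs from $\rho_{ABC}$. Finally, CI2$_L$ would require $a\tau=\frac12\tau$, and CI2$_R$ would require $\tau a=\frac12\tau$. Both are false. $\square$

We now supply the missing axioms. Let $C\subseteq D$, and abbreviate $b=\rho_D^{1/2}$, $c=\rho_C^{1/2}$ and $c^{-1}=\rho_C^{-1/2}$. Let $x=\rho_C^0x\rho_C^0$ be a point on a set disjoint from $D\setminus C$, and put $x_t=\rho_C^{t/2}x\rho_C^{-t/2}$ for $t\in\mathbb Z$. We say that $x$ *slides* if $xb=bx_{-1}$. For all such $C,D,x$, consider:

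- **M1.** If $\epsilon_{D\setminus C}(bxb)=cxc$, then $x$ slides.
- **M2.** If $x_{2j}\rho_D=\rho_Dx_{2j-2}$ for all $j\in\mathbb Z$, then $x$ slides.

In the language of [1], the hypothesis of M1 says that the modifier of $D$, followed by discarding $D\setminus C$, acts on $x$ as the modifier of $C$ does. Axiom M2 passes from integer powers to square roots. These axioms isolate two steps in the theory of sufficiency of Accardi, Cecchini and Petz [22, 20], whose fixed-point argument we adapt below.

Following Drazin [23], we call the dagger *proper* if $p^\dagger p=p^\dagger q=q^\dagger p=q^\dagger q$ implies $p=q$, for points $p,q$ of the same object.

**Proposition 4.3.** *A proper dagger implies* M1*. Both axioms hold for density operators, and both hold whenever the Frobenius structures are commutative.*

*Proof:* Assume the hypothesis of M1, and put $p=xb$ and $q=bx_{-1}$. Applying $\epsilon_{D\setminus C}$ first and using (2), we find
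$$\begin{aligned}p^\dagger p&=\epsilon(x^*x\rho_D)=\epsilon(x^*x\rho_C),\\ q^\dagger q&=\epsilon(cx^*c^{-1}\rho_C\,c^{-1}xc)=\epsilon(x^*x\rho_C),\\ q^\dagger p&=\epsilon(cx^*c^{-1}\,cxc)=\epsilon(x^*x\rho_C).\end{aligned}$$
Here each $\epsilon$ acts on the colours that occur in its argument. Also $p^\dagger q=(q^\dagger p)^\dagger=p^\dagger p$. So $p=q$, which is M1. The dagger of Hilbert spaces is proper, since the four equal inner products give $\|p-q\|=0$.

For M2 with density operators, write $x=\sum_{\lambda>0}x^{(\lambda)}$ with $cx^{(\lambda)}c^{-1}=\lambda x^{(\lambda)}$. The sequences $(\lambda^{2j})_j$ are linearly independent, so the hypothesis gives $x^{(\lambda)}\rho_D=\lambda^{-2}\rho_Dx^{(\lambda)}$. An intertwiner of positive matrices also intertwines their positive square roots. Hence $x^{(\lambda)}b=\lambda^{-1}bx^{(\lambda)}$, and summing over $\lambda$ gives $xb=bx_{-1}$.

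In the commutative case every $x$ slides. $\square$

**Theorem 4.4.** *Under* M1*, each of* CI1$_L$ *and* CI1$_R$ *implies $I_\infty$, and hence* CI2$_L$ *and* CI2$_R$*. Under* M1 *and* M2*, the conditions* CI1$_L$*,* CI1$_R$ *and $I_\infty$ are equivalent.*

*Proof:* Since $I_\infty$ is symmetric, it suffices to treat CI1$_L$. Take $D=BC$, and call $x$ *fixed* if $\epsilon_B(bxb)=cxc$. If $x$ is fixed, so is $x^*$. Applying M1 to both gives $xb=bx_{-1}$ and $bx=x_1b$. Consequently
$$\epsilon_B(bx_1b)=\epsilon_B(\rho_Dx)=cx_1c,\qquad\epsilon_B(bx_{-1}b)=\epsilon_B(x\rho_D)=cx_{-1}c.$$
By induction every $x_t$ is fixed, so $x_tb=bx_{t-1}$ for all $t\in\mathbb Z$.

Assume CI1$_L$. Applying $\epsilon_B$ to it shows that $x=\rho_{A|C}$ is fixed. Since $x_{2j+1}=w_j^C$, we get $w_j^C\rho_D=\rho_Dw_{j-1}^C$ for all $j$. Also $\rho_{AD}=bxb=w_0^C\rho_D$. This is (10) with $k=\infty$.

Conversely, assume (10) with $k=\infty$, and take $x=w_0^C$. Then $x_{2j}=w_j^C$ and $x_{-1}=\rho_{A|C}$. Axiom M2 gives $w_0^Cb=b\rho_{A|C}$, so $\rho_{AD}=w_0^Cb^2=b\rho_{A|C}b$. $\square$

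By [1, Proposition 5.1], CI1$_L$ and CI2$_L$ together give the condition called F$_L$ there. So M1 also yields the implication from CI1$_L$ to F$_L$ sought in [1, Example 5.4].

**Remark 4.5.** Neither axiom suffices alone. The model of Theorem 4.2 satisfies M2. To see this, note that under full support the hypothesis of M2 says $\rho_D^{\,j}x\rho_D^{-j}=\rho_C^{\,j}x\rho_C^{-j}$ for all integers $j$. In that model, the entries of both sides are finite sums of polynomials in $j$ times exponentials $\lambda^j$ with $\lambda>0$. Agreement on $\mathbb Z$ therefore gives agreement at $j=-\frac12$, so $x$ slides.

For the other direction, take $G=\frac12\mathbb Z$ and the density operator $\rho_{ABC}=a/4$. Choose the self-adjoint root $\rho_{BC}^{1/2}=\tau/2$, and positive roots for all other marginals. Then M1 holds by Proposition 4.3, and CI1$_R$ holds. But CI1$_L$ fails, since $\tau a\tau\ne a$.

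**Remark 4.6.** In [1, §5.2] it is left open how to derive the equivalence of CI2$_L$ and CI2$_R$. We obtained it from self-adjointness, and it can fail without that assumption. Put $a'=\frac12(1+\frac12\tau)$ and $\rho_{ABC}=\frac12aa'$. All marginals are invertible and so have invertible square roots. We have $\rho_{A|C}=a$, $\rho_{B|C}=a'$ and $\rho_{AB|C}=aa'\neq a'a$.

### 4.3 Example: the hierarchy for density operators

For density operators, $I_1$ says $\rho_{ABC}=\rho_{AC}\rho_C^{-1}\rho_{BC}$, which is the Belavkin–Staszewski Markov condition [18]. By Theorem 4.4, $I_\infty$ says $S(A{:}B|C)=0$. These two conditions are known to differ [3, 18]. In fact all the levels differ.

**Proposition 4.7.** *For each finite $k$ there is a full-rank density operator, with $A,B$ qubits and $\dim H_C=2k$, that satisfies $I_k$ but not $I_{k+1}$. On the other hand, if $\dim H_C=d$ then $I_d$ implies $I_\infty$.*

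*Proof:* Let $r$ be a diagonal density matrix with $2k$ distinct positive entries, and let $\xi=(1,\dots,1)$. Choose $\zeta\neq0$ orthogonal to the $2k-1$ vectors $r^j\xi$ with $|j|<k$. By Vandermonde's determinant, $\zeta$ is orthogonal to neither $r^k\xi$ nor $r^{-k}\xi$. With $\Pi_\xi,\Pi_\zeta$ the rank-one projections, put
$$x=\tfrac12\big(1+\tfrac12\sigma_A^z\Pi_\xi\big),\qquad y=\tfrac12\big(1+\tfrac12\sigma_B^z\Pi_\zeta\big),\qquad\rho_{ABC}=r^{1/2}xy\,r^{1/2}.$$
Since $\Pi_\xi\Pi_\zeta=0$, the positive definite operators $x,y$ commute. So $\rho_{ABC}$ is a full-rank state with $\rho_C=r$, $\rho_{A|C}=x$, $\rho_{B|C}=y$ and $\rho_{AB|C}=xy$.

For $|j|<k$, both products of $r^j\Pi_\xi r^{-j}$ and $\Pi_\zeta$ vanish, so $I_k$ holds. For $j=k$ they are nonzero, with ranges spanned by $r^k\xi$ and $\zeta$. These ranges differ, because only $\zeta$ is orthogonal to $\xi$. So $I_{k+1}$ fails.

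For the second claim, restrict to the support of $\rho_C$ and let $\lambda_l$ be its eigenvalues. Write $x=\rho_{A|C}$ and $y=\rho_{B|C}$ as block matrices in its eigenbasis. The $(p,q)$ block of the commutator in Definition 4.1 is
$$\sum_l(\lambda_p/\lambda_l)^j\,x_{pl}y_{lq}-\sum_l(\lambda_l/\lambda_q)^j\,y_{pl}x_{lq}.$$
At most $2d-1$ distinct ratios occur, since the ratio $1$ appears in both sums. If this expression vanishes for the $2d-1$ integers $|j|<d$, then by Vandermonde it vanishes for all $j$. $\square$

### 4.4 The semi-graphoid axioms

**Theorem 4.8.** *In every Q$_G$-calculus and for every $1\le k\le\infty$, the relation $I_k$ is a semi-graphoid. That is, it is symmetric, and for disjoint $A,B,B',C$,*
$$I_k(A,BB'|C)\iff I_k(A,B|C)\ \text{ and }\ I_k(A,B'|BC).\tag{11}$$
*Under full support it also satisfies the intersection axiom:*
$$I_k(A,B|B'C)\ \text{ and }\ I_k(A,B'|BC)\ \Longrightarrow\ I_k(A,BB'|C).$$

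The equivalence (11) combines decomposition, weak union and contraction. The proof rests on the following lemma.

**Lemma 4.9.** *If $C\preceq_kD$, then $w^D_{j-1}=\rho_D^0\,w_{j-1}^C$ and $w_j^D=w_j^C\rho_D^0$ for $|j|<k$.*

*Proof:* Write $\Pi=\rho_D^0$ and $w_j=w_j^C$. Multiply the second equation of (10) by $\rho_D^{-1}$, once on the left and once on the right. For $|j|<k$ this gives
$$\Pi w_{j-1}=\rho_D^{-1}w_j\rho_D=\Pi w_{j-1}\Pi,\qquad w_j\Pi=\rho_Dw_{j-1}\rho_D^{-1}=\Pi w_j\Pi.\tag{12}$$
The first equation of (10) gives $w_0^D=\Pi w_0\Pi$. Conjugating repeatedly by $\rho_D^{\pm1}$ and using (12), we get $w_j^D=\Pi w_j\Pi$ for $-k\le j<k$. The claim now follows from (12). $\square$

*Proof of Theorem 4.8:* Symmetry was shown in Section 4.1. Put $D=BC$ and $E=BB'C$. Then (11) says that $C\preceq_kE$ holds exactly when $C\preceq_kD$ and $D\preceq_kE$.

If $C\preceq_kE$, then applying $\epsilon_{B'}$ to its equations gives $C\preceq_kD$, by (2) and Q2. So in both directions we may assume $C\preceq_kD$. Lemma 4.9 and Q3 then give
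$$\rho_Ew_{j-1}^D=\rho_Ew_{j-1}^C,\qquad w_j^D\rho_E=w_j^C\rho_E\qquad(|j|<k).$$
Thus the equations for $D\preceq_kE$ and for $C\preceq_kE$ coincide, which proves (11).

For intersection, assume full support, $BC\preceq_kE$ and $B'C\preceq_kE$. By Lemma 4.9,
$$y_j:=w_j^E=w_j^{BC}=w_j^{B'C}\qquad(-k\le j<k).$$
Since $y_j$ is a point on $AB'C$, we have $y_j=\epsilon_B(\rho_By_j)$. Since $y_j$ is also a point on $ABC$, the right side is a point on $AC$. We may therefore apply $\epsilon_{BB'}$ and (2) to the equations
$$\rho_{AE}=y_0\rho_E,\qquad\rho_Ey_{j-1}=y_j\rho_E\qquad(|j|<k).\tag{13}$$
This gives $\rho_{AC}=y_0\rho_C$ and $\rho_Cy_{j-1}=y_j\rho_C$. As $\rho_C$ is invertible, $y_j=w_j^C$. So (13) says that $C\preceq_kE$. $\square$

By Theorems 4.4 and 4.8, CI2 is a semi-graphoid in every Q$_G$-calculus, and so is CI1 under M1 and M2. In any semi-graphoid, the local Markov property of a directed acyclic graph implies all the independences given by d-separation [24]. The d-separation criterion is therefore sound for every $I_k$ in every Q$_G$-calculus. For density operators and $k=\infty$ this was already known [25].

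## 5 Outlook

Theorem 3.3 concerns the setting of [1], with one joint state and the powers of its marginals. It does not cover powers of composite expressions, such as the square root of a product of marginals. These obey further identities, for instance the symmetry of the matrix geometric mean, and a normal form for them would be a natural next step.

We also do not claim that M1 and M2 yield every implication valid for density operators. A more limited goal is to axiomatize the equations that hold for all states Markov with respect to a fixed graph. The states in the proof of Theorem 3.7 need not satisfy any conditional independence, so this would require a new construction.

## References

[1] B. Coecke and R. W. Spekkens, Picturing classical and quantum Bayesian inference, *Synthese* 186 (2012). arXiv:1102.2368.

[2] M. S. Leifer, Quantum dynamics as an analog of conditional probability, *Phys. Rev. A* 74 (2006).

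[3] M. S. Leifer and D. Poulin, Quantum graphical models and belief propagation, *Ann. Phys.* 323 (2008). arXiv:0708.1337.

[4] M. S. Leifer and R. W. Spekkens, Towards a formulation of quantum theory as a causally neutral theory of Bayesian inference, *Phys. Rev. A* 88 (2013).

[5] M. Hasegawa, M. Hofmann and G. Plotkin, Finite dimensional vector spaces are complete for traced symmetric monoidal categories, *LNCS* 4800 (2008).

[6] P. Selinger, Finite dimensional Hilbert spaces are complete for dagger compact closed categories, *Log. Methods Comput. Sci.* 8 (2012).

[7] A. Kissinger, Finite matrices are complete for (dagger-)hypergraph categories. arXiv:1406.5942.

[8] T. Carette, E. Jeandel, S. Perdrix and R. Vilmart, Completeness of graphical languages for mixed states quantum mechanics. arXiv:1902.07143.

[9] P. Vrana, An algebraically independent generating set of the algebra of local unitary invariants. arXiv:1102.2861.

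[10] B. Collins, R. Gurau and L. Lionni, Free cumulants and freeness for unitarily invariant random tensors. arXiv:2410.00908.

[11] K. Cho and B. Jacobs, Disintegration and Bayesian inversion via string diagrams. arXiv:1709.00322.

[12] T. Fritz, A synthetic approach to Markov kernels, conditional independence and theorems on sufficient statistics, *Adv. Math.* 370 (2020).

[13] R. Lorenz and S. Tull, Causal models in string diagrams. arXiv:2304.07638.

[14] A. J. Parzygnat, Inverses, disintegrations, and Bayesian inversion in quantum Markov categories. arXiv:2001.08375.

[15] T. Fritz and A. Lorenzin, Involutive Markov categories and the quantum de Finetti theorem. arXiv:2312.09666.

[16] M. Hayashi and J. Zhao, Double Markovity for quantum systems. arXiv:2601.09995.

[17] S. Lauritzen and P. Zwiernik, The Markov marginal problem for density operators. arXiv:2605.19453.

[18] A. Bluhm, Á. Capel, P. Costa Rico and A. Jenčová, Belavkin–Staszewski quantum Markov chains. arXiv:2501.09708.

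[19] Á. Capel and P. Costa Rico, Geodesic quantum $f$-divergences. arXiv:2608.15833.

[20] D. Petz, Sufficient subalgebras and the relative entropy of states of a von Neumann algebra, *Commun. Math. Phys.* 105 (1986).

[21] P. Hayden, R. Jozsa, D. Petz and A. Winter, Structure of states which satisfy strong subadditivity of quantum entropy with equality, *Commun. Math. Phys.* 246 (2004).

[22] L. Accardi and C. Cecchini, Conditional expectations in von Neumann algebras and a theorem of Takesaki, *J. Funct. Anal.* 45 (1982).

[23] M. P. Drazin, Natural structures on semigroups with involution, *Bull. Amer. Math. Soc.* 84 (1978).

[24] S. L. Lauritzen, A. P. Dawid, B. N. Larsen and H.-G. Leimer, Independence properties of directed Markov fields, *Networks* 20 (1990).

[25] S. Lauritzen and P. Zwiernik, Bayesian networks of density operators. arXiv:2607.27876.
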